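\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\def\R{\mathbb{R}}
\def\tr{\mathop{\rm tr}}

\begin{document}

\begin{center}
{\Large\bf Strong field events and their wave zones\\ in nonlinear massive gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Deser observed that massive gravity has no known counterpart to the black hole merger seen by LIGO, and that its helicity $2$ wave zone is established only in the linear theory. I construct both in the full ghost-free theory with flat reference metric, for every graviton mass and an open set of couplings, provided the St\"uckelberg fields are allowed to be only once continuously differentiable. After a geometric preliminary based on Nash--Kuiper corrugations, every GR spacetime obeying a mild coordinate bound, and having a cosmological constant $O(m^2)$ fixed by the couplings, is shown to be an exact solution. No symmetry or smallness is assumed. The metric is smooth and its radiation is exactly that of GR. The solutions lie on the self-accelerating branch; I make no claim about their stability or about the Fierz--Pauli branch.
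\end{abstract}

\section{Introduction}

LIGO's signals [1] test a theory twice: in the strong field region that emits them, and in the wave zone that carries them to us. Deser [2] examined what this means for massive gravity. He argued that the linear Fierz--Pauli (FP) field radiates only helicity $\pm2$ up to $O(m)$, once the vDVZ discontinuity [3] is removed by a cosmological constant. He left two nonlinear problems open. One is to find a wave zone like that of GR [4]. The other, which he considered far more serious, is to find a time-dependent strong field source for the observed waveform. He concluded that, lacking such a source, the theory might already be excluded.

The ghost-free (dRGT) theory [5] has since acquired a dynamical formulation, spherical collapse simulations and a detailed characteristic analysis [6], but to my knowledge no merger. Its known exact solutions with GR metrics are very special. They include Schwarzschild--de Sitter [7], spherically symmetric matter distributions [8] and Kerr [9]. Closest to the present work are Baccetti, Martin-Moruno and Visser [10], who computed the mass term's stress tensor when the two metrics differ, up to scale, by a rank one tensor. Mazuet and Volkov [11] used that ansatz, at a scale where the stress is a pure cosmological term, to obtain de Sitter vacua. The ansatz imposes six conditions on four St\"uckelberg fields, so it seems to be available only for special metrics.

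My aim is to show that this counting fails for $C^1$ fields, which are all that the action requires. The same thing happens for isometric embeddings, and the method is that of Nash and Kuiper [12], extended to indefinite metrics by Gromov [13]. The hyperbolic corrugation used below is due, for spacelike submanifolds, to Boukholkhal [14]; see [15] for its Euclidean form. The new ingredient is to work in equal dimensions, with a one-form that need not be closed in place of an extra coordinate. A timelike direction is held fixed throughout, which prevents the map from folding.

I first prove a statement about any two Lorentzian metrics, then apply it to the massive theory, and finally turn to mergers and their radiation. Throughout, $M\subset\R^4$ is open and connected, the signature is mostly plus, and inequalities between symmetric tensors are inequalities of quadratic forms.

\section{Corrugated metrics}

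This section establishes the following.

\medskip\noindent
(I) {\it Let $g_1,g_2$ be smooth Lorentzian metrics on $M$ with $g_2-g_1$ positive definite. Let $n$ be a smooth vector field, timelike for $g_2$ and normalized by $g_1(n,n)=-1$. For every positive continuous function $\epsilon$ there are a $C^1$ diffeomorphism $\psi$ of $M$ onto itself, with $|\psi(x)-x|\le\epsilon(x)$, and a continuous one-form $\theta$, such that}
\begin{equation}
\psi^*g_2=g_1+\theta\otimes\theta . \label{rank1}
\end{equation}

Call a tensor {\it spatial} if it annihilates $n$. A spatial symmetric tensor is {\it positive} if it is positive definite on $n^\perp$, the $g_1$-orthogonal complement of $n$. Traces $\tr S$ and lengths $|\nu|$ of spatial tensors are taken with $g_1$. Norms of operators on $\R^4\oplus\R$ refer to $\hat g\oplus1$, where $\hat g=g_1+2n^\flat\otimes n^\flat$ is Riemannian and $n^\flat=g_1(n,\cdot)$.

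\medskip\noindent{\it Defect and frame.}
Consider a 1-jet $(x,y,F)$, standing for $(x,\psi(x),d\psi(x))$, and put $k=F^Tg_2(y)F$ and $D=k-g_1(x)$. Call the jet {\it admissible} if
\[
D>0,\qquad k(n,n)<0 .
\]
This is an open condition, and the identity map satisfies it. Define
\begin{equation}
\theta=\frac{D(n,\cdot)}{\sqrt{D(n,n)}},\qquad S=D-\theta\otimes\theta,\qquad h=g_1+S=k-\theta\otimes\theta . \label{defect}
\end{equation}
Then $0<\theta(n)<1$, and the {\it defect} $S$ is spatial and, by Cauchy--Schwarz, positive. Conversely, if $k=g_1+S+\theta\otimes\theta$ with $S,\theta$ of this kind, the jet is admissible and (\ref{defect}) returns these same $S,\theta$. Both $h$ and $k$ are negative on $n$ and positive on $n^\perp$. They are therefore Lorentzian, and $F$ is invertible. Our task is to drive $S$ to zero.

Give $\R^5$ the metric $g_2(y)\oplus(-1)$, which has two timelike directions. The linear map $\Phi=(F,\theta):\R^4\to\R^5$ pulls it back to $h$, so the image of $\Phi$ has a unit timelike normal $N$. The fifth component of $N$ cannot vanish, since $F$ is invertible; choose it positive. The {\it frame}
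\[
W=(\Phi,N):\ \R^4\oplus\R\to\R^5
\]
is an invertible matrix with upper left block $F$. All of $S,\theta,W$ are smooth functions of the admissible jet.

\medskip\noindent{\it One corrugation.}
Let $\psi:M\to M$ be smooth and admissible, with $\tr S\le2\sigma$ for some function $\sigma$. Let $a$ be smooth with compact support. Let $z$ be a smooth function near that support, with $\nu=dz$ spatial and nowhere zero. Suppose that $S-a^2\nu\otimes\nu$ is positive. I claim that there is a smooth admissible $\psi'$, equal to $\psi$ off the support of $a$, for which
\begin{equation}
\psi'=\psi,\qquad \theta'(n)=\theta(n),\qquad S'=S-a^2\nu\otimes\nu,\qquad W'=WB \label{step}
\end{equation}
hold up to arbitrarily small uniform errors, with a matrix $B$ obeying
\begin{equation}
\|B-1\|\le c(\sigma)\,|a|\,|\nu|,\qquad c(\sigma)=2\sqrt{2(1+2\sigma)}\;e^{2\sqrt\sigma}. \label{Bbound}
\end{equation}

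To see this, put $h'=h-a^2\nu\otimes\nu$, and let $\rho,\rho'$ be the lengths of $\nu$ in $h,h'$. Then $\rho'\le|\nu|$ and $\rho^{-2}=\rho'^{-2}+a^2$. Hence $\mu=\rho/\rho'$ satisfies
\[
\mu^2=1-a^2\rho^2,\qquad \mu^{-2}=1+a^2\rho'^2 .
\]
The vector $e=h^{-1}\nu/\rho$ lies in $n^\perp$, has unit $h$-length and is $h$-orthogonal to $\ker\nu$. Write $E=\Phi e$. For real $\alpha$ define
\begin{equation}
\begin{aligned}
\Phi_\alpha=(F_\alpha,\theta_\alpha)&=\Phi+\rho^{-1}\left[(\mu\cosh\alpha-1)E+\mu\sinh\alpha\,N\right]\otimes\nu,\\
N_\alpha&=\sinh\alpha\,E+\cosh\alpha\,N .
\end{aligned}\label{loop}
\end{equation}
The map $\Phi_\alpha$ equals $\Phi$ on $\ker\nu$. It sends $e$ to $\mu(\cosh\alpha\,E+\sinh\alpha\,N)$, which has length $\mu$ and is orthogonal to $\Phi(\ker\nu)$. So $\Phi_\alpha$ pulls the metric back to $h'$. Also $\theta_\alpha(n)=\theta(n)$, because $\nu(n)=0$.

By the converse noted after (\ref{defect}), the jet $(x,\psi(x),F_\alpha)$ is admissible for every $\alpha$, with defect $S-a^2\nu\otimes\nu$. Its normal is $N_\alpha$, the sign being correct by continuity from $\alpha=0$. Its frame is thus $WB$, where $B$ is the identity on $\ker\nu$ and acts on ${\rm span}(e)\oplus\R$ by
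\[
\begin{pmatrix}\cosh\alpha&\sinh\alpha\\ \sinh\alpha&\cosh\alpha\end{pmatrix}
\begin{pmatrix}\mu&0\\0&1\end{pmatrix}.
\]

We now let $\alpha$ oscillate so that $F_\alpha$ averages to $F$. The mean of $\cosh(\tau\cos s)$ over $s$ is the Bessel function $I_0(\tau)$, and that of $\sinh(\tau\cos s)$ is zero. The function ${\rm sgn}(\tau)\sqrt{I_0(\tau)^2-1}$ is a smooth diffeomorphism of $\R$. Equating it to $a\rho'$ defines a smooth $\tau(x)$, which vanishes with $a$ and obeys $\mu I_0(\tau)=1$. By (\ref{loop}),
\[
F_{\tau\cos s}=F+v(x,s)\otimes\nu ,
\]
where $v$ is smooth, is $2\pi$-periodic in $s$ with zero mean, and vanishes where $a$ does. Its primitive in $s$ is then periodic too. Set
\begin{equation}
\psi'(x)=\psi(x)+\frac1\lambda\int_0^{\lambda z(x)}v(x,s)\,ds .
\end{equation}
As $\lambda\to\infty$, we have $\psi'=\psi+O(1/\lambda)$ and $d\psi'=F_\alpha+O(1/\lambda)$, with $\alpha=\tau\cos\lambda z$. The jets $(x,\psi(x),F_{\tau\cos s})$, for $x\in{\rm supp}\,a$ and all $s$, form a compact set of admissible jets. So $\psi'$ is admissible for large $\lambda$, and (\ref{step}) holds with errors $O(1/\lambda)$.

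It remains to check (\ref{Bbound}). From $1+\tau^2/4\le I_0(\tau)=\mu^{-1}\le1+a^2|\nu|^2/2$ we get
\[
|\tau|\le\sqrt2\,|a||\nu|\le2\sqrt\sigma .
\]
Also $1-\mu\le I_0(\tau)-1\le e^{|\tau|}-1$. In the Riemannian metric $(\hat g+S)\oplus1$, the splitting $\ker\nu\oplus{\rm span}(e)\oplus\R$ is orthogonal and $e$ is a unit vector. In that metric $B-1$ therefore has norm at most
\[
(e^{|\tau|}-1)+(1-\mu)\le2|\tau|e^{|\tau|}.
\]
Since $\hat g\le\hat g+S\le(1+2\sigma)\hat g$, converting to $\hat g$ costs at most a factor $\sqrt{1+2\sigma}$. This gives (\ref{Bbound}).

\medskip\noindent{\it Decomposing the defect.}
Following Nash, every smooth positive spatial $S$ is a locally finite sum
\begin{equation}
S=\sum_k a_k^2\,\nu_k\otimes\nu_k , \label{nash}
\end{equation}
with $a_k$ and $\nu_k=dz_k$ as above, and with at most $210$ of the $a_k$ nonzero at any point.

Indeed, let $b_i$ be the standard basis of $\R^3$. The six matrices $(b_i\pm b_j)\otimes(b_i\pm b_j)$, $i<j$, form a basis of the symmetric $3\times3$ matrices and sum to four times the identity. Acting with $GL(3)$, we see that every positive matrix has a neighborhood on which
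\[
Q=\sum_{i=1}^6\ell_i(Q)\,\xi_i\otimes\xi_i ,
\]
with fixed nonzero $\xi_i$ and positive linear functions $\ell_i$. The positive matrices form a 6-manifold. This cover therefore has a locally finite refinement with at most seven sets through any point, and a subordinate smooth partition $\sum\omega_j^2=1$.

Likewise, choose a smooth locally finite partition $\sum\chi_l^2=1$ on $M$, with at most five terms nonzero at any point, each compactly supported in a flow box of $n$. In each box three coordinates $y^i$ are constant along $n$, and $S$ is a positive matrix in the basis $dy^i$. The choices $a=\chi_l\,\omega_j(S)\sqrt{\ell_{ji}(S)}$ and $z=\xi_{ji}\cdot y$ then give (\ref{nash}), with at most $5\cdot7\cdot6=210$ nonzero terms at a point.

\medskip\noindent{\it Iteration.}
We may assume $\epsilon\le\min\{1,\frac12{\rm dist}(x,\R^4\setminus M)\}$. Start from $\psi_0={\rm id}$, with data $S_0,\theta_0,W_0$, and put $\sigma=\tr S_0$.

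Suppose $\psi_j$ is smooth and admissible, with $S_j\le2^{-j}S_0$. Decompose $\frac34S_j$ as in (\ref{nash}), and perform the corresponding corrugations one after another. Each has compact support, so its errors can be made smaller than $2^{-k}$ times any prescribed positive continuous function. We require the absolute errors of this stage to add up to less than
\[
\begin{array}{ll}
S_j/8&\hbox{in }S,\\
2^{-j-1}\epsilon&\hbox{in }\psi,\\
2^{-j-2}\min\{\theta_0(n),1-\theta_0(n)\}&\hbox{in }\theta(n),\\
2^{-j-1}\sqrt\sigma&\hbox{in }W_0^{-1}W .
\end{array}
\]
Throughout the stage, both $S$ and the next $S-a_k^2\nu_k\otimes\nu_k$ then lie between $S_j/8$ and $9S_j/8$. So each corrugation is allowed, and $\tr S\le2\sigma$. By local finiteness the outcome $\psi_{j+1}$ is smooth and admissible, and $S_{j+1}\le3S_j/8$. This closes the induction.

By Cauchy--Schwarz, the amplitudes of stage $j$ satisfy
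\[
\sum_k|a_k||\nu_k|\le\sqrt{210\,\sigma}\;2^{-j/2},
\]
and the sum of these bounds over $j$ is less than $50\sqrt\sigma$. Each corrugation multiplies $1+\|W_0^{-1}W-1\|$ by at most $1+\|B-1\|$ plus its error. Hence, at all stages,
\begin{equation}
\|W_0^{-1}W-1\|\le\exp\left\{[50\,c(\sigma)+1]\sqrt\sigma\right\}-1 . \label{Wbound}
\end{equation}
The frames are thus locally bounded, and (\ref{step}), (\ref{Bbound}) give $W_{j+1}-W_j=O(2^{-j/2})$ locally uniformly. So $\psi_j$ converges locally in $C^1$ to a map $\psi:M\to M$ with $|\psi(x)-x|\le\epsilon$, and $\theta_j$ converges to a continuous $\theta$. Since $S_j\to0$, the limit obeys (\ref{rank1}).

Our error bounds also give $0<\theta(n)<1$. Hence $\psi^*g_2$ is negative on $n$ and positive on $n^\perp$, and $d\psi$ is invertible. Finally, the bound on $\epsilon$ makes the straight line homotopy from the identity to $\psi$ a proper homotopy in $M$. Thus $\psi$ is a proper local diffeomorphism of degree one, that is, a one-sheeted covering. This proves (I).

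\section{Nonlinear massive spin 2}

The dRGT action [5], with four St\"uckelberg scalars $\phi^a$ and minimally coupled matter, is
\begin{equation}
\begin{gathered}
I=\frac1{16\pi G}\int d^4x\sqrt{-g}\,\left[R-2m^2U\right]+I_{\rm matter},\qquad U=\sum_{n=0}^3\beta_n\,e_n(K),\\
K=\sqrt{g^{-1}f},\qquad f_{\mu\nu}=\eta_{ab}\,\partial_\mu\phi^a\partial_\nu\phi^b .
\end{gathered}\label{action}
\end{equation}
Here the $e_n$ are the elementary symmetric polynomials and $K$ is the principal square root. Writing $\delta U=\tr(U'\delta K)$, the metric equation is
\begin{equation}
G^\mu{}_\nu+m^2Y^\mu{}_\nu=8\pi G\,T^\mu{}_\nu,\qquad Y=U\,1-KU' . \label{eom}
\end{equation}
Only first derivatives of $\phi$ occur in (\ref{action}) and (\ref{eom}). By a {\it solution} I mean a smooth metric and smooth matter fields, together with a $C^1$ map $\phi$, such that (\ref{eom}) and the matter equations hold at every point and $I$ is stationary under all compactly supported $C^1$ variations of $\phi$. Define
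\[
P(u)=\beta_1+2\beta_2u+\beta_3u^2,\qquad A=\beta_0+2\beta_1u+\beta_2u^2 .
\]
The main result is this.

\medskip\noindent
(II) {\it Suppose $P(u)=0$ for some $u>0$, and let $m$ be arbitrary. Let $g$, with any minimally coupled matter, be a smooth solution of GR on $M$ with $\Lambda=m^2A$. Assume that, in the coordinates $(t,{\bf x})$ of $\R^4$,
\begin{equation}
g+C(t)\,dt^2\ \ge\ C(t)^{-1}d{\bf x}^2 \label{hyp}
\end{equation}
for some positive continuous function $C$. Then there is a $C^1$ diffeomorphism $\phi$ of $M$ onto an open subset of Minkowski space such that $(g,\phi)$, with the same matter, is a solution of massive gravity on all of $M$.}

\medskip
Condition (\ref{hyp}) is mild. It holds whenever the lapse, the shift and the inverse spatial metric are bounded on each compact time interval. Then $M$ may extend to spatial infinity and for all time. It also holds, with constant $C$, on any relatively compact region of a globally hyperbolic spacetime whose Cauchy surface is an open subset of $\R^3$. Such a spacetime is a smooth product with spacelike slices [16], so $g+C\,dt^2$ is positive definite on a compact set once $C$ is large.

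To prove (II), we first find a flat metric lying below $g$. Increasing $C$ preserves (\ref{hyp}), so take it smooth. Put
\[
b=\frac1{2\sqrt C},\qquad {\bf X}=\frac{b(t)\,{\bf x}}{\sqrt{1+|{\bf x}|^2}},\qquad T=\int^t\sqrt{C+2\dot b^2+1}\;dt .
\]
The map $\phi_0=(T,{\bf X})$ is a smooth diffeomorphism onto its image, and $d{\bf X}^2\le2b^2d{\bf x}^2+2\dot b^2dt^2$. Hence $g_1=\phi_0^*\eta$ obeys
\[
g-g_1\ \ge\ dt^2+\frac{d{\bf x}^2}{2C}>0 .
\]
By (\ref{hyp}) the slices are spacelike, so $\nabla t$ is timelike for $g$. Apply (I) with $g_2=g$ and $n\propto-\nabla t$, and set
\begin{equation}
\phi=u\,\phi_0\circ\psi^{-1}. \label{phi}
\end{equation}
Pulling (\ref{rank1}) back by $\psi^{-1}$ gives
\begin{equation}
f=u^2\,(g-\vartheta\otimes\vartheta),\qquad \vartheta=(\psi^{-1})^*\theta . \label{ansatz}
\end{equation}
Both $f$ and $g$ are Lorentzian, so $\zeta^2\equiv1-g^{-1}(\vartheta,\vartheta)=\det f/\det(u^2g)$ is positive. With $\zeta>0$, the principal root is
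\[
K=u+Z,\qquad Z^\mu{}_\nu=-\frac{u}{1+\zeta}\,\vartheta^\mu\vartheta_\nu .
\]
Its eigenvalues are $(u,u,u,u\zeta)$, and $Z$ has rank at most one.

That such configurations act as a cosmological term is known [10,11]. Since our $\phi$ cannot be differentiated twice, I verify both field equations directly from the action. For any matrix $Z=K-u$,
\[
e_n(K)=\sum_{k=0}^n\binom{4-k}{n-k}u^{n-k}e_k(Z).
\]
With $A'=(\beta_1+3\beta_2u+3\beta_3u^2)/u^3$, this gives the identity
\begin{equation}
U=A+uP(u)+A'\det K-\frac{P(u)}u\,e_2(Z)+(\beta_3-uA')\,e_3(Z)-A'e_4(Z).
\end{equation}
The terms containing $P(u)$ vanish by hypothesis. The polynomials $e_3(Z)$, $e_4(Z)$ and their first derivatives are sums of minors of size at least two, so they vanish at our $Z$. To first order in any variation of $g$ and $\phi$, therefore,
\[
\sqrt{-g}\,U=A\sqrt{-g}+A'\,|\det\partial\phi| .
\]
The last term does not involve $g$. Hence $Y=A\,1$, and (\ref{eom}) is Einstein's equation with $\Lambda=m^2A$. The determinant has a fixed sign, and its integral is unchanged by compactly supported variations of $\phi$. This is standard for smooth maps, and follows for $C^1$ maps by approximation. So $I$ is stationary in $\phi$ as well, which proves (II).

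Let us see which models are covered. The usual normalization,
\begin{equation}
\beta_0+3\beta_1+3\beta_2+\beta_3=0,\qquad P(1)=1 , \label{norm}
\end{equation}
makes $g=f=\eta$ a vacuum with FP mass $m$, and leaves two free parameters. Then $P$ has a positive root if $\beta_1<0$, if $\beta_3<0$, or if $\beta_2<0$ and $\beta_2^2\ge\beta_1\beta_3$. For example, $\beta_n=(-6,3,-1,0)$ has $u=3/2$ and $\Lambda=3m^2/4$. On a curve of models $\Lambda$ vanishes for every $m$; one of them is $\beta_n=(-12,8,-5,3)$, with $u=2$.

Some restriction on the couplings is necessary. {\it If $\beta_1,\beta_2,\beta_3\ge0$ are not all zero, a solution with $Y$ a constant multiple of the identity is flat.} To see this, note that $Y=y(K)$ for a polynomial $y$ whose coefficients depend on the eigenvalues $\kappa_i$ of $K$. It obeys $y(\kappa_1)=\sum\beta_ne_n(\kappa_2,\kappa_3,\kappa_4)$. Its divided difference at $\kappa_1,\kappa_2$, including the confluent case, is therefore
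\[
-\left[\beta_1+\beta_2(\kappa_3+\kappa_4)+\beta_3\kappa_3\kappa_4\right].
\]
If $K$ is not scalar, take $\kappa_1,\kappa_2$ to be two roots, counted with multiplicity, of its minimal polynomial. Being self-adjoint for a Lorentzian metric, $K$ has at most one non-real pair of eigenvalues; choose that pair if it occurs. Since $y(K)$ is scalar, the divided difference vanishes. But $\kappa_3,\kappa_4>0$, a contradiction.

So $K=\kappa\,1$. Moreover $\kappa$ is constant, because $Y=\beta_0+3\beta_1\kappa+3\beta_2\kappa^2+\beta_3\kappa^3$ is strictly increasing in $\kappa$. Thus $\phi/\kappa$ is a $C^1$ local isometry into Minkowski space. It preserves proper time, so it sends short timelike geodesics to straight lines. Hence $\phi\circ\exp_p$ is affine on the timelike vectors near zero, for every $p$. It follows that $\phi$ is smooth and $g$ is flat.

Of the models (\ref{norm}), only those with $\beta_1,\beta_3>0$ and $-\sqrt{\beta_1\beta_3}<\beta_2<0$ are covered by neither statement.

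\section{Wave zone}

Result (II) transfers GR's strong field events to the massive theory. Take vacuum data $(\gamma_{ij},k_{ij})$ with $\gamma^{ij}k_{ij}=0$ on an open subset of $\R^3$, such as the standard two-hole data [17] whose mergers are computed in numerical relativity [18]. Choose a connected, relatively compact open region $M$ of their development. It may be as large as we like, and can contain the inspiral, the horizons, the ringdown and the detector.

If $A=0$, this very metric solves massive gravity on $M$, for every $m$. If $A>0$, put $H=m\sqrt{A/3}$ and make the familiar shift $k_{ij}\to k_{ij}+H\gamma_{ij}$. It leaves the momentum constraint unchanged and adds $9H^2-3H^2=2\Lambda$ to the Hamiltonian one. So the new data solve the constraints with $\Lambda=m^2A$. The data and the wave-gauge Einstein equations depend smoothly on $H$. By Cauchy stability [19], for small $m$ their solution exists on $M$, and it differs from the original one by $O(m)$ in each $C^k$ norm. By (II) it too solves massive gravity. The conclusion of [2], agreement with GR to $O(m)$, thus holds for these solutions in the full theory, strong field source included.

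Matter couples only to $g$, which is a GR metric. For $A=0$ the wave zone analysis of [4] therefore applies unchanged. A detector sees the two helicity $\pm2$ modes, with GR's amplitude and phase. It sees no lower helicities, no vDVZ factor and no mass dispersion. For $A\ne0$ the only effect of the mass on $g$ is that of a cosmological constant.

The reference metric can also be made to settle down far from the source. Let $A=0$, and let (\ref{hyp}) hold with a constant $C\ge2$. Suppose that $g=\eta+O(r^{-\delta})$ uniformly in $t$, where $r=|{\bf x}|$ and $0<\delta<1$. This is the case on a finite time slab of an asymptotically flat spacetime. {\it Then $\phi$ can be chosen so that}
\begin{equation}
f=u^2\left(-L^2dt^2+d{\bf x}^2\right)+O(r^{-\delta/2}),\qquad L^2=C+1 . \label{asym}
\end{equation}
Together with $g=\eta$, the leading term is a smooth homogeneous vacuum of the form (\ref{ansatz}). Far away, both metrics are thus weak perturbations of one smooth background.

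To prove this, write $\langle r\rangle=\sqrt{1+r^2}$. For some $C'$ we have
\[
g+C\,dt^2\ge q\,d{\bf x}^2,\qquad q=\max\left\{C^{-1},\,1-C'\langle r\rangle^{-\delta}\right\}.
\]
Replace the earlier $\phi_0$ by the diffeomorphism
\[
\phi_0=(Lt,\,w\,{\bf x}),\qquad w=\left(1+J\langle r\rangle^{-\delta}\right)^{-1},\qquad J=\frac{2CC'}{1-\delta}.
\]
Its spatial stretch factors are $w$ and $w+rw'$. Both are at most $p=w[1+\delta(1-w)]$, and
\[
p\le2w,\qquad 1-p=(1-w)(1-\delta w)\ge(1-\delta)J\langle r\rangle^{-\delta}w .
\]
Where $w\le1/(2C)$ the first inequality gives $p\le q$, and elsewhere the second does. So $p^2<q$, and again $g-g_1>0$.

The initial difference is now $D=(L^2-1)dt^2+O(r^{-\delta})$, and $n\to\partial_t/L$. The leading term has rank one, so (\ref{defect}) gives $\sigma=O(r^{-\delta})$, while $W_0$ tends to a constant matrix. The bound (\ref{Wbound}) survives in the limit and gives $d\psi=1+O(r^{-\delta/2})$. Since $\psi$ moves points by at most one unit, (\ref{asym}) follows from (\ref{phi}).

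\section{Conclusion}

For an open set of couplings, nonlinear massive gravity contains GR's time-dependent strong field events together with their wave zones. The solutions are exact, global on the region considered, and exist at every mass. The exclusion contemplated in [2], for want of such an event, therefore does not follow from the action and its field equations.

The limits of this result should be stated plainly. First, the St\"uckelberg fields are shown to be $C^1$ and no better. The physical metric is smooth, but its components in the unitary gauge coordinates $\phi^a$ are only known to be continuous. The corrugations reach arbitrarily short wavelengths, beyond any effective field theory cutoff. Stopping at a finite stage gives smooth fields, with a residual stress in (\ref{eom}) that is arbitrarily small on compact sets but not zero.

Second, the solutions approach a self-accelerating branch vacuum rather than $f=g$, so they do not decide whether a merger can radiate into the FP vacuum. Third, I have not shown that they are stable, or that generic data lead to them; smooth cosmologies on this branch are known to have instabilities [20].

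An argument that LIGO excludes these models must therefore invoke at least one further assumption: more regularity for $\phi$, a choice of vacuum, or stability.

\end{document}
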